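# Short proofs of the scaling limits for percolation on the heavy-tailed hierarchical configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clancy proved that critical percolation on a heavy-tailed hierarchical configuration model converges to the multiplicative coalescent with mass and weight. His proof rests on two further theorems: a Feller property of that coalescent, and an $\ell^2$ limit for the components before percolation. We give short proofs of all three, under weaker hypotheses. The main observation is that a sum over self-avoiding paths converges for every square-summable sequence of weights, with no subcriticality condition.

## 1. Introduction

### 1.1 The theorems

Let $\ell^2_+$ be the set of nonnegative square-summable sequences, and $\ell^2_\downarrow$ the nonincreasing ones. For a graph $G$ on $\mathbb N$ and $x\in\ell^2_+$, let $M(G,x)$ list the masses $\sum_{i\in C}x_i$ of the components $C$ in decreasing order. Finite lists are padded with zeros.

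Let $G(y,t)$ contain each edge $ij$ independently with probability $1-e^{-ty_iy_j}$. The *multiplicative coalescent with mass and weight* is $\mathrm{MC}_2(x,y,t)=M(G(y,t),x)$.

**Theorem A.** *If $x^n\to x$ and $y^n\to y$ in $\ell^2_+$, then $\mathrm{MC}_2(x^n,y^n,t)\Rightarrow \mathrm{MC}_2(x,y,t)$ in $\ell^2_\downarrow$ for every $t\ge0$.*

Now give each vertex $v\in[n]$ a number $d_v\ge1$ of white half-edges and a number $h_v\ge0$ of black half-edges. These numbers depend on $n$, and both totals are even. Match the half-edges of each colour uniformly and independently. The graph $\mathcal G_n(s)$ keeps all white edges, and keeps each black edge independently with probability $1-e^{-s}$. Write
$$\ell_n=\sum_v d_v,\qquad \nu_n=\frac1{\ell_n}\sum_v d_v(d_v-1),\qquad h(C)=\sum_{v\in C}h_v .$$

Let $n^{1/3}\ll a_n\ll n^{1/2}$, $b_n=n/a_n$ and $c_n=n/a_n^2$. Thus $1\ll c_n\ll a_n$ and $b_n^2=nc_n$. This includes the choice in [4], where $a_n=n^{1/(\tau-1)}L(n)$ with $\tau\in(3,4)$ and $L$ slowly varying. We assume the following.

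- **(H1)** For each $i$, $d_i/a_n\to\theta_i>0$ and $h_i/b_n\to\beta_i$, where $\theta\in\ell^3\setminus\ell^2$ and $\langle\theta,\beta\rangle<\infty$.
- **(H2)** $\lim_{K\to\infty}\limsup_{n}\sum_{v>K}\big(d_v^3/a_n^3+h_v^2/b_n^2\big)=0$.
- **(H3)** For finite constants $\kappa,\alpha,\lambda$,
$$\ell_n/n\to\kappa,\qquad \frac1n\sum_v d_vh_v\to\langle\theta,\beta\rangle+\alpha\kappa,\qquad c_n(\nu_n-1)\to\lambda .$$

Let $\xi_i$ be independent exponential variables of rates $\theta_i/\kappa$, and put
$$X(t)=\lambda t+\sum_i\theta_i\Big(\mathbf 1_{\{\xi_i\le t\}}-\frac{\theta_it}{\kappa}\Big),\qquad Y(t)=\alpha t+\sum_i\beta_i\mathbf 1_{\{\xi_i\le t\}},\qquad I(t)=\inf_{s\le t}X(s).$$
An *excursion* is a nonempty interval $(l,r)$ with $X(l-)=X(r-)=I(r)$ and $X>I(l)$ on $(l,r)$, where $X(0-)=0$. Let $\Gamma$ list the pairs $(r-l,\,Y(r)-Y(l))$ over all excursions, by decreasing length.

**Theorem B.** *Assume (H1)–(H3), and let $C_1,C_2,\dots$ be the components of $\mathcal G_n(0)$ by decreasing size. Then*
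$$b_n^{-1}\big(|C_j|,h(C_j)\big)_{j\ge1}\Rightarrow\Gamma\quad\text{in }\ell^2(\mathbb N;\mathbb R^2).$$

**Theorem C (main theorem).** *Assume also that $n^{-1}\sum_v h_v\to\gamma\in(0,\infty)$, and let $\mu\ge0$. Then the ordered component sizes of $\mathcal G_n(\mu\gamma/c_n)$, divided by $b_n$, converge in law in $\ell^2_\downarrow$ to $\mathrm{MC}_2(\Gamma,\mu)$.*

The normalization of $X$ is that of [6]. In [4] the indicator is printed as $\mathbf 1_{\{\xi_i\le\kappa t\}}$ with $\xi_i$ of rate $\theta_i$. There $\kappa t$ must be read as $t/\kappa$, since otherwise the series for $X$ diverges when $\kappa\ne1$.

### 1.2 Previous work

Under stronger hypotheses, Theorems A, B and C are Theorems 1.1, 1.4 and 1.5 of Clancy [4]. I know of no other proofs of those results.

The case $x^n=y^n$ of Theorem A is Aldous's Feller property [1]. Dhara, van der Hofstad, van Leeuwaarden and Sen [5] deduced from it the case where mass and weight have the same limit. They also proved the convergence of the component sizes in Theorem B [6].

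Clancy's proof of Theorem A adapts Aldous's, using a bipartite supermartingale estimate and a chain of couplings. A different route to Aldous's theorem, due to Limic [12] and developed by Ráth [13], counts paths. It uses the bound
$$\mathbb P(i\text{ is connected to }j)\le \frac{ty_iy_j}{1-t\|y\|^2},\qquad t\|y\|^2<1 .$$
Larger times are reached by splitting the vertices in two and estimating a bipartite graph between the resulting components. Ráth also uses the fact that a simple path visits a finite set boundedly often. Konarovskyi and Limic [10] prove moment bounds for small times and then extend them to all times.

### 1.3 What is new

**One estimate gives both Theorem A and the step from B to C.** Lemma 1 sums over all self-avoiding paths at once, at any time, and the truncation error is a tail of this sum. The argument needs no independence between edges and tolerates the loss of a constant factor per edge. It therefore applies directly to the percolated black matching. This replaces Sections 3 and 6 of [4], including the bipartite estimate, the modified graph process and the differential equation method.

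**Theorem B is proved with independent discovery times.** We couple these times so that the exploration processes converge uniformly. This removes the correlation estimates, the Skorokhod topology, the surplus process and the point-process arguments of [4]. Exponential clocks are a familiar device in such explorations [1, 2, 8, 9]. The tail bound in Step 4 is Janson's path count [7], used as in [4, 6], and we prove it in full.

**The hypotheses are weaker.** We drop the positivity of $y$ in Theorem A, the positivity condition on $\alpha,\beta$ in Theorem C, and the assumptions on the ordering and limiting law of the degrees. We also drop the assumption $\sum_vh_v^2=\Theta(n)$. Since $b_n^2\gg n$, that assumption forces $\beta=0$, so removing it is what allows $Y$ to jump.

No limit theorem for random graphs or coalescents is quoted. Beyond textbook probability we use two results, both stated in the appendix and needed only for path properties of $X$.

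## 2. A convergence principle and Theorem A

A *path* is a sequence $\pi=(v_0,\dots,v_k)$ of distinct vertices, with $k\ge0$.

**Lemma 1.** *For every $z\in\ell^2_+$, the sum $\sum_\pi\prod_{v\in\pi}z_v^2$ over all paths in $\mathbb N$ is finite.*

*Proof.* A finite set $S$ has $|S|!=\int_0^\infty e^{-s}s^{|S|}\,ds$ orderings. Hence
$$1+\sum_\pi\prod_{v\in\pi}z_v^2=\int_0^\infty e^{-s}\prod_v(1+sz_v^2)\,ds .$$
Choose $K$ with $\sum_{v>K}z_v^2\le\frac12$. The integrand is at most $e^{-s/2}\prod_{v\le K}(1+sz_v^2)$, which is integrable. ∎

Let $G|_K$ be the subgraph of $G$ induced on $[K]$, and let $M_K(G,x)$ be its ordered list of component masses. The next lemma is a case of [1, Lemma 17].

**Lemma 2.** *If $\|M\|<\infty$, then $\|M-M_K\|^2\le\|M\|^2-\|M_K\|^2$.*

*Proof.* Suppose a component of $G$ of mass $m$ contains components of $G|_K$ of masses $m_1\ge m_2\ge\cdots$, padded with zeros. Then $\sum_jm_j^2\le mm_1$, which rearranges to
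$$(m-m_1)^2+\sum_{j\ge2}m_j^2\le m^2-\sum_{j\ge1}m_j^2 .$$
Sum over the components of $G$, and recall that decreasing rearrangement does not increase $\ell^2$ distances. ∎

Call a random graph $G$ on $\mathbb N$ *$w$-bounded* if every path $\pi=(v_0,\dots,v_k)$ satisfies
$$\mathbb P(\pi\text{ is present in }G)\le\prod_{j=1}^kw_{v_{j-1}}w_{v_j}.$$

**Proposition 3.** *Let $x^n\to x$ and $w^n\to w$ in $\ell^2_+$. Let $G_n$ and $G$ be random graphs on $\mathbb N$ such that $G_n$ is $w^n$-bounded and $G_n|_K\Rightarrow G|_K$ for every $K$. Then $M(G_n,x^n)$ and $M(G,x)$ lie in $\ell^2_\downarrow$ almost surely, and $M(G_n,x^n)\Rightarrow M(G,x)$.*

*Proof.* Every subsequence has a further subsequence along which $\sum_n(\|x^n-x\|+\|w^n-w\|)<\infty$, so we may assume this. Then
$$z=x+w+\sum_n\big(|x^n-x|+|w^n-w|\big)\in\ell^2_+$$
dominates $x$ and all $x^n,w^n$ coordinatewise. Each $G_n$ is $z$-bounded, and hence so is $G$.

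The quantity $\|M(G_n,x^n)\|^2-\|M_K(G_n,x^n)\|^2$ is the sum of $x^n_ix^n_j$ over the ordered pairs $(i,j)$, possibly with $i=j$, that are joined by a path in $G_n$ but by none in $G_n|_K$. By a union bound, its expectation is at most
$$\sum_{\pi\not\subset[K]}z_{v_0}z_{v_k}\prod_{j=1}^kz_{v_{j-1}}z_{v_j}=\sum_{\pi\not\subset[K]}\ \prod_{v\in\pi}z_v^2=:\varepsilon_K .$$
By Lemma 1, $\varepsilon_K$ is finite and tends to $0$. So $\|M(G_n,x^n)\|<\infty$ almost surely, and Lemma 2 gives
$$\mathbb E\|M(G_n,x^n)-M_K(G_n,x^n)\|^2\le\varepsilon_K .$$
The same holds for $(G,x)$.

There are finitely many graphs on $[K]$, so $M_K(G_n,x^n)\Rightarrow M_K(G,x)$. Thus, for bounded $1$-Lipschitz $f$,
$$\limsup_n\big|\mathbb Ef(M(G_n,x^n))-\mathbb Ef(M(G,x))\big|\le2\sqrt{\varepsilon_K}.$$
Let $K\to\infty$. ∎

**Proof of Theorem A.** The graph $G(y^n,t)$ is $\sqrt t\,y^n$-bounded. Its edges are independent, and their probabilities converge to those of $G(y,t)$. Apply Proposition 3. ∎

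## 3. Theorem B implies Theorem C

Condition on the white graph, and put
$$H_i=h(C_i),\qquad x^n_i=|C_i|/b_n,\qquad y^n_i=H_i/b_n .$$
Let $G_n$ be the graph on $\mathbb N$ in which $i\ne j$ are adjacent when a retained black edge joins $C_i$ to $C_j$. The vector in Theorem C is $M(G_n,x^n)$, and its conditional law depends only on $n$ and $(x^n,y^n)$.

By Theorem B, Skorokhod's representation theorem and bounded convergence, we may therefore take $(x^n,y^n)$ to be deterministic and convergent in $\ell^2$ to some $(x,y)$. It remains to check the hypotheses of Proposition 3 with $G=G(y,\mu)$.

Let $2m=\sum_vh_v$ and $p=1-e^{-\mu\gamma/c_n}$. Since $b_n^2=nc_n$, we have $pb_n^2/(2m)\to\mu$. Any $k\le m$ given disjoint pairs of black half-edges are all retained edges with probability
$$q_k=\frac{p^k}{(2m-1)(2m-3)\cdots(2m-2k+1)} .$$

*Path bound.* The denominator is at least
$$m(m-1)\cdots(m-k+1)\ge(m!)^{k/m}\ge(m/e)^k,$$
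so $q_k\le(ep/m)^k$. A path $(v_0,\dots,v_k)$ can be realized by at most $\prod_jH_{v_{j-1}}H_{v_j}$ choices of disjoint pairs. Hence $G_n$ is $w^n$-bounded, where
$$w^n=\sqrt{epb_n^2/m}\;y^n\longrightarrow\sqrt{2e\mu}\;y\quad\text{in }\ell^2 .$$

*Finite subgraphs.* For $i<j\le K$, let $N_{ij}$ count the retained edges between $C_i$ and $C_j$. Fix integers $k_{ij}=k_{ji}\ge0$, and put $k_i=\sum_{j\ne i}k_{ij}$ and $k=\sum_{i<j}k_{ij}$. Writing $(a)_k$ for the falling factorial,
$$\mathbb E\prod_{i<j}(N_{ij})_{k_{ij}}=q_k\prod_i(H_i)_{k_i}\longrightarrow\mu^k\prod_iy_i^{k_i}=\prod_{i<j}(\mu y_iy_j)^{k_{ij}} .$$
By the method of factorial moments, the $N_{ij}$ converge to independent Poisson variables of means $\mu y_iy_j$. Thus $G_n|_K\Rightarrow G(y,\mu)|_K$. ∎

## 4. Proof of Theorem B

We need the following path properties of $X$. They are known, and [4] likewise imports such properties from [2, 3, 6]. The appendix derives them in the form used here.

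**Lemma 4.** *Almost surely:*

1. *The excursions are the interiors of the maximal nondegenerate intervals on which $I$ is constant. Each is bounded, and $X-I$ is bounded away from $0$ on its compact subsets.*
2. *Every $\xi_i$ lies in an excursion, and every excursion contains some $\xi_i$.*
3. *No two excursions have the same length.*

In particular no $\xi_i$ is an endpoint of an excursion, so $Y$ is continuous at all such endpoints.

### Step 1. An exploration with independent discovery times

Give each white half-edge an independent Poisson clock of rate $b_n/\ell_n$. A vertex $v$ is *discovered* at the first time $\eta_v$ that one of its clocks rings. The $\eta_v$ are independent exponential variables, of rates
$$\rho_v=d_vb_n/\ell_n\le d_v/a_n .$$

A half-edge is *active* if it is unmatched and its vertex has been discovered. When the clock of a half-edge $f$ rings, let $e$ be the first half-edge, in a fixed order, that was active just before the ring. If $e$ exists, $f\ne e$ and $f$ is unmatched, then match $e$ with $f$. Otherwise match nothing.

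Each such $e$ waits until it receives a partner, which is uniform among the other unmatched half-edges. So the procedure builds a uniform matching.

Call a discovery a *start* if no half-edge was active just before it. Components are explored one after another, each beginning with a start. Let $A(t)$ be the number of active half-edges at time $t$, and $N(t)$ the number of starts so far.

The discovery of $v$ changes $A-2N$ by $d_v-2$, whether or not it is a start. Any other ring changes it by $0$ or $-2$. The expected number of these other rings up to time $T$ is at most
$$\sum_v\frac{(\rho_vT)^2}2\le\frac{T^2}{2a_n^2}\,\ell_n(\nu_n+1)=O(c_n)=o(a_n).$$
Therefore, uniformly for $t\le T$,
$$X_n(t):=\frac{A(t)-2N(t)}{a_n}=\sum_v\frac{d_v-2}{a_n}\mathbf 1_{\{\eta_v\le t\}}+o_{\mathbb P}(1).\tag{1}$$
Also $A\ge0$, with $A=0$ just before each start, so
$$0\le\inf_{s\le t}X_n(s)+\frac{2N(t)}{a_n}\le\frac2{a_n}.\tag{2}$$

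### Step 2. Uniform convergence

For fixed $i$ we have $\rho_i\to\theta_i/\kappa$, so the law of $\eta_i$ tends to that of $\xi_i$ in total variation. Using maximal couplings, independently over $i$, we put all the explorations on one probability space so that
$$\mathbb P(\eta_i=\xi_i)\to1\quad\text{for each }i.\tag{3}$$

For any finite family of real coefficients $z_v$,
$$\mathbb E\sup_{t\le T}\Big|\sum_vz_v\big(\mathbf 1_{\{\eta_v\le t\}}-\rho_vt\big)\Big|\le2\Big(T\sum_vz_v^2\rho_v\Big)^{1/2}+\frac{T^2}2\sum_v|z_v|\rho_v^2 .\tag{4}$$
Indeed, the processes $\mathbf 1_{\{\eta_v\le t\}}-\rho_v(t\wedge\eta_v)$ are independent martingales with variances $\mathbb P(\eta_v\le t)\le\rho_vt$. Doob's inequality gives the first term. The second comes from $\mathbb E(T-\eta_v)^+\le\rho_vT^2/2$.

We use three choices of coefficients, whose limits are given by (H1) and (H3).

| $z_v$ | $\lim_n z_i$ | $\lim_n\sum_vz_v\rho_v$ |
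|---|---|---|
| $(d_v-2)/a_n$ | $\theta_i$ | $\lambda$ |
| $1/b_n$ | $0$ | $1$ |
| $h_v/b_n$ | $\beta_i$ | $\alpha+\langle\theta,\beta\rangle/\kappa$ |

In each case write
$$\sum_vz_v\mathbf 1_{\{\eta_v\le t\}}=t\sum_vz_v\rho_v+\sum_{v\le K}z_v\big(\mathbf 1_{\{\eta_v\le t\}}-\rho_vt\big)+\sum_{v>K}z_v\big(\mathbf 1_{\{\eta_v\le t\}}-\rho_vt\big).$$
The first two terms converge uniformly on $[0,T]$ in probability, by the table and (3).

Apply (4) to the third term. For the first row, both sums on the right of (4) are at most $\sum_{v>K}d_v^3/a_n^3$. For the other rows, both are at most $\max_{v>K}(z_v+\rho_v)\cdot\sum_vz_v\rho_v$. By (H2), these bounds vanish as $n\to\infty$ and then $K\to\infty$.

With (1), this gives $X_n\to X$ and
$$\frac1{b_n}\sum_v\mathbf 1_{\{\eta_v\le t\}}\to t,\qquad\frac1{b_n}\sum_vh_v\mathbf 1_{\{\eta_v\le t\}}\to Y(t).\tag{5}$$
By (2) it follows that
$$2N/a_n\to-I,\qquad A/a_n\to X-I.\tag{6}$$
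All these limits hold locally uniformly, in probability.

### Step 3. The component of a fixed vertex

Let $C(i)$ be the white component containing $i$, and let $(l_i,r_i)$ be the excursion containing $\xi_i$. Index components and excursions by their least label:
$$U^n_i=b_n^{-1}\big(|C(i)|,h(C(i))\big)\,\mathbf 1\{i=\min C(i)\},$$
$$U_i=\big(r_i-l_i,\,Y(r_i)-Y(l_i)\big)\,\mathbf 1\{\xi_j\notin(l_i,r_i)\text{ for all }j<i\}.$$
Set $U_i^n=0$ for $i>n$. By Lemma 4(2), each excursion appears exactly once in $U$.

We claim that $U^n_i\to U_i$ in probability for each $i$. Passing to subsequences, we may assume that almost surely (5) and (6) hold and each $\eta_j$ eventually equals $\xi_j$.

Write $(l,r)=(l_i,r_i)$ and take $\varepsilon>0$ small. By (6) and Lemma 4(1), the following hold for large $n$.

- We have $A>0$ on $[l+\varepsilon,r-\varepsilon]$, so there is no start in $(l+\varepsilon,r-\varepsilon]$. This interval contains $\eta_i$.
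- There is a start in $(r,r+\varepsilon]$, because $I(r+\varepsilon)<I(r)$.
- If $l>0$, there is a start in $(l-\varepsilon,l]$, because $I(l)<I(l-\varepsilon)$.

Consequently
$$\{v:l+\varepsilon<\eta_v\le r-\varepsilon\}\subset C(i)\subset\{v:l-\varepsilon<\eta_v\le r+\varepsilon\}.$$
By (5) and the continuity of $Y$ at $l$ and $r$,
$$b_n^{-1}\big(|C(i)|,h(C(i))\big)\to\big(r-l,\,Y(r)-Y(l)\big).$$
Since $\xi_j\notin\{l,r\}$, the inclusions also show that, for fixed $j$ and large $n$, we have $j\in C(i)$ exactly when $\xi_j\in(l,r)$. This proves the claim.

### Step 4. The remaining components

We show that
$$\lim_{K\to\infty}\limsup_n\ \mathbb E\sum_{i>K}|U^n_i|^2=0.\tag{7}$$
Put $z_v=(1+h_v)/b_n$. The sum in (7) is at most the sum of $z_uz_v$ over the ordered pairs $(u,v)$, possibly equal, that are joined by a white path avoiding $[K]$.

Let $S=\sum_{v>K}d_v(d_v-1)$. By (H1) and (H3),
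$$\frac{\ell_n-3-S}{a_n^2}=\frac{\sum_{i\le K}d_i(d_i-1)-\ell_n(\nu_n-1)-3}{a_n^2}\longrightarrow\sum_{i\le K}\theta_i^2-\kappa\lambda .\tag{8}$$
This limit tends to infinity with $K$. In particular we may assume $S<\ell_n-3$.

A path $(u,v_1,\dots,v_k,v)$ has $d_ud_v\prod_jd_{v_j}(d_{v_j}-1)$ realizations by half-edges. Each is present with probability
$$\frac1{(\ell_n-1)(\ell_n-3)\cdots(\ell_n-2k-1)}.$$
Every nonzero term of $S$ is at least $2$. So the sum of $\prod_jd_{v_j}(d_{v_j}-1)$ over distinct $v_1,\dots,v_k>K$ vanishes if $2k>S$, and otherwise is at most $S(S-2)\cdots(S-2k+2)$. Moreover,
$$\frac{S-2j}{\ell_n-3-2j}\le \frac{S}{\ell_n-3}\qquad(0\le 2j\le S).$$
Summing a geometric series in $k$ gives
$$\mathbb E\sum_{i>K}|U^n_i|^2\le\sum_{v>K}z_v^2+\frac{\big(\sum_vz_vd_v\big)^2}{\ell_n-3-S}.$$
The first term is at most $2/c_n+2\sum_{v>K}h_v^2/b_n^2$. By (H3), $\sum_vz_vd_v=O(n/b_n)=O(a_n)$. Now (H2) and (8) give (7).

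### Step 5. Sorting

By (7) and Fatou's lemma, $\mathbb E\sum_{i>K}|U_i|^2\to0$. Together with Step 3 and (7), this shows that $U^n\to U$ in $\ell^2(\mathbb N;\mathbb R^2)$ in probability. Passing to subsequences, assume the convergence is almost sure.

By Lemma 4, $U$ has infinitely many nonzero entries, and their first coordinates are positive and distinct. So for fixed $k$ and large $n$, the $k$ entries with largest first coordinate have the same indices, in the same order, in $U^n$ as in $U$. These entries converge.

The norm of the remaining entries of $U^n$ converges to the norm of the remaining entries of $U$, which tends to $0$ as $k\to\infty$. Hence the sorted version of $U^n$ converges to $\Gamma$, however ties are broken. This proves Theorem B, and with it Theorem C. ∎

## Appendix. Proof of Lemma 4

By (4), applied to the $\xi_i$, the series for $X$ converges locally uniformly in probability. So $X$ is càdlàg, its only jumps are upward ones at the $\xi_i$, and $I$ is continuous. We quote two results.

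- **Aldous and Limic [2, Proposition 14(a),(b)].** For every positive sequence $\theta\in\ell^3\setminus\ell^2$ and every $\lambda$, we have $X(t)\to-\infty$ in probability, and $\mathbb P(X(t)>I(t))=1$ for each $t>0$. They take $\kappa=1$, and the general case follows by a linear time change.
- **Lévy [11].** Let $B_i$ be independent Bernoulli variables with means $p_i$ satisfying $\sum_i\min(p_i,1-p_i)=\infty$. If $\theta_i>0$ and $\sum_i\theta_i(B_i-p_i)$ converges almost surely, then its law has no atoms.

For a bounded Borel set $D\subset[0,\infty)$, let $\mathcal F_D$ record which $\xi_i$ lie in $D$, and where. Then almost surely:

$(*)$ *Under the conditional law given $\mathcal F_D$, the increment $X(t)-X(s)$ has no atoms, for every nonempty interval $(s,t]$ disjoint from $D$.*

To see this, let $J=\{i:\xi_i\notin D\}$. Since $\mathbb E\sum_{i\notin J}\theta_i^2=O(\sum_i\theta_i^3)$ is finite, almost surely $\sum_{i\in J}\theta_i^2=\infty$, and so $\sum_{i\in J}\theta_i=\infty$. Given $\mathcal F_D$, the indicators $\mathbf 1_{\{s<\xi_i\le t\}}$, $i\in J$, are independent with means $p_i\sim\theta_i(t-s)/\kappa$. So the increment is a constant plus a series to which Lévy's theorem applies.

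*Part (1).* Intervals of constancy of $I$ are bounded, because $I(t)\to-\infty$.

Take rationals $0<t_1<t_2<t_3$ and $D=[0,t_1]\cup(t_2,t_3]$. The variable $\inf_{[t_2,t_3]}X-I(t_1)$ equals $X(t_2)-X(t_1)$ plus an $\mathcal F_D$-measurable variable. By $(*)$ it is almost surely nonzero, and hence positive whenever $I(t_1)=I(t_3)$. So if $I$ is constant on $[l,r]$, then $X-I$ is bounded away from $0$ on compact subsets of $(l,r)$.

If $[l,r]$ is maximal, then also $X(l-)=X(r-)=I(r)$, since $X$ has no downward jumps. Thus $(l,r)$ is an excursion. Conversely, $I$ is constant on any excursion. Its endpoints satisfy $X(t-)=I(t)$, so they are not interior to an interval of constancy.

*Part (2).* The process $X-\theta_i\mathbf 1_{\{\xi_i\le\,\cdot\,\}}$ has the same form as $X$, with $\theta_i$ deleted and $\lambda$ changed. It is independent of $\xi_i$ and agrees with $X$ before $\xi_i$. Applying the Aldous–Limic result to it at time $\xi_i$ gives $X(\xi_i-)>I(\xi_i)$. So $I$ is constant near $\xi_i$, and $\xi_i$ lies in an excursion.

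Since $\sum_i\theta_i=\infty$, the $\xi_i$ are dense in $[0,\infty)$ by Borel–Cantelli. So every excursion contains one.

*Part (3).* Suppose two excursions have the same length, and let $t$ be a rational in the later one, $(l,r)$. Given $\mathcal F_{[0,t]}$, we know $l$ and the lengths of all earlier excursions. So $r$ lies in a known countable set of times after $t$, and $X(r)=I(t)$. For each rational $t$, this has conditional probability zero by $(*)$. ∎
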